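\documentclass[11pt,reqno]{amsart}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Sharp growth threshold in the nonlocal-to-local limit]
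{The Sharp Growth Threshold for Convergence Rates of Invariant Measures in the Nonlocal-to-Local Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the invariant measures $\pi_\alpha$ of $-(-\Delta)^{\alpha/2}+b\cdot\nabla$ and $\pi$ of $\Delta+b\cdot\nabla$, where $b$ is measurable, locally bounded and satisfies $b(x)\cdot x\le-\kappa|x|^\theta+K$. We bound their weighted total variation distance without any growth condition on $b$, and we find the growth at which the rate $2-\alpha$ is lost. The rate holds for all drifts of size $\exp(\lambda|x|^\theta/2)$ when $d\ge2$, or of size $\exp(\exp(\lambda|x|^\theta))$ when $d=1$, if and only if $\lambda<\kappa/\theta$. Below this threshold, $(\pi_\alpha-\pi)/(2-\alpha)$ has a nonzero limit. Above it, the optimal exponent is $\kappa/(\theta\lambda)$. With no growth condition, convergence still holds but can be arbitrarily slow.
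\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many objects built from the fractional Laplacian $(-\Delta)^{\alpha/2}$ turn into their classical versions as $\alpha\uparrow2$. For Sobolev seminorms this is the theorem of Bourgain, Brezis and Mironescu \cite{BBM}. For the Dirichlet problem in a bounded domain, convergence of solutions is proved in \cite{BH}, and Jarohs, Salda\~na and Weth \cite{JSW} showed that the solution is differentiable in the order of the operator at the local endpoint.

In probability, the same limit replaces rotationally symmetric $\alpha$-stable noise $Z^\alpha$ by Brownian noise. Given a drift $b:\R^d\to\R^d$, the equations
\[
\mathrm dX_t=b(X_t)\dd t+\sqrt2\dd W_t,\qquad \mathrm dX^\alpha_t=b(X^\alpha_t)\dd t+\mathrm dZ^\alpha_t
\]
have the generators
\[
L=\Delta+b\cdot\nabla,\qquad L_\alpha=-(-\Delta)^{\alpha/2}+b\cdot\nabla .
\]
When $b$ is dissipative, one wants to know how far apart their invariant measures $\pi$ and $\pi_\alpha$ are.

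Deng, Schilling and Xu \cite{DSX} obtained the rate $2-\alpha$ in the Wasserstein-1 distance, and Deng, Li, Schilling and Xu \cite{DLSX} obtained it in total variation. Both papers treat drifts with several bounded derivatives, and both show that the rate is attained by the Ornstein--Uhlenbeck process. Liu, Ren and Wu \cite{LRW} used heat kernel estimates to reach H\"older drifts of linear growth and polynomially weighted total variation. The weakest hypotheses that we know of are those of Wu and Zhao \cite{WZ}. By Stein's method they proved $\|\pi_\alpha-\pi\|_{\TV}\le C(2-\alpha)$, with no regularity of $b$, provided that
\begin{equation}\label{eq:WZ}
b(x)\cdot x\le-\kappa|x|^\theta+K_1
\quad\text{and}\quad
|b(x)|\le K_2\exp\Big(\frac{\kappa}{100d\theta}|x|^\theta\Big).
\end{equation}

The second condition in \eqref{eq:WZ} plays no role in the existence of invariant measures, so one may ask whether it is needed at all. We show that some growth condition is needed, and we find the threshold. In dimension $d\ge2$, the factor $1/(100d)$ can be replaced by any number smaller than $1/2$, but not by $1/2$. In dimension one, the threshold is doubly exponential. We also obtain a first-order expansion of $\pi_\alpha$ below the threshold, the optimal exponent above it, and an estimate that uses dissipativity alone.

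\subsection{Assumptions and Main Results}

Throughout the paper,
\[
\eps:=2-\alpha,\qquad \Lambda^s:=(-\Delta)^{s/2},\qquad \jp x:=(1+|x|^2)^{1/2}.
\]
For $s\in(0,2)$, the operator $\Lambda^s$ has symbol $|\xi|^s$, and
\[
\Lambda^s\varphi(x)=c_d(s)\,\mathrm{P.V.}\!\int_{\R^d}\frac{\varphi(x)-\varphi(x+z)}{|z|^{d+s}}\dd z,
\qquad
c_d(s)=\frac{s\,2^{s-1}\Gamma(\frac{d+s}2)}{\Gamma(\frac12)^d\,\Gamma(1-\frac s2)}.
\]

\begin{assumption}[Dissipativity]\label{A1}
The field $b:\R^d\to\R^d$ is Borel and locally bounded, and for some $\kappa,\theta,K_1>0$,
\[
b(x)\cdot x\le-\kappa|x|^\theta+K_1,\qquad x\in\R^d.
\]
\end{assumption}

\begin{assumption}[Growth]\label{A2}
For some $\lambda,K_2>0$ and all $x\in\R^d$,
\begin{equation}\label{eq:growth}
|b(x)|\le
\begin{cases}
K_2\exp\big(\tfrac\lambda2|x|^\theta\big),& d\ge2,\\[3pt]
\exp\big(K_2\exp(\lambda|x|^\theta)\big),& d=1.
\end{cases}
\end{equation}
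\end{assumption}

We put
\[
\Theta:=(d,\kappa,\theta,K_1),\qquad \gamma_*:=\kappa/\theta .
\]
By $\pi$ and $\pi_\alpha$ we mean any probability measures such that
\begin{equation}\label{eq:inv}
\pi(L\varphi)=0,\qquad \pi_\alpha(L_\alpha\varphi)=0,\qquad \varphi\in C_c^\infty(\R^d).
\end{equation}
Stationary laws of the two SDEs satisfy \eqref{eq:inv} by It\^o's formula. For their existence when $\alpha$ is close to $2$, see \cite{BKRS} and \cite[Section 3.4]{Kul}. Our statements hold for every choice of solutions to \eqref{eq:inv}, so uniqueness of $\pi_\alpha$ is never used. For a signed measure $\mu$ and $q\ge0$, let
\[
\|\mu\|_q:=\int\jp x^q\dd|\mu|=\sup\big\{\mu(f):f\in C_c^\infty,\ |f|\le\jp x^q\big\},
\qquad \|\mu\|_{\TV}:=\|\mu\|_0 .
\]

\begin{theorem}\label{thm:main}
Let Assumptions \ref{A1} and \ref{A2} hold, and let $q\in[0,\theta)$.
\begin{enumerate}[(a)]
\item If $\lambda<\gamma_*$, then
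\begin{equation}\label{eq:linear}
\|\pi_\alpha-\pi\|_q\le C(2-\alpha),\qquad \alpha\in[\alpha_0,2).
\end{equation}
Moreover, there is a signed measure $\nu\ne0$, independent of $q$, such that
\begin{equation}\label{eq:expansion}
\lim_{\alpha\uparrow2}\Big\|\frac{\pi_\alpha-\pi}{2-\alpha}-\nu\Big\|_q=0 .
\end{equation}
\item If $\lambda\ge\gamma_*$ and $0<s<\gamma_*/\lambda$, then
\[
\|\pi_\alpha-\pi\|_q\le C(2-\alpha)^s,\qquad \alpha\in[\alpha_0,2).
\]
\end{enumerate}
The constants $C$ and $\alpha_0<2$ depend only on $\Theta,\lambda,K_2,q$, and in (b) also on $s$.
\end{theorem}

Both upper bounds come from an estimate that does not restrict the growth of $b$. For $t\ge\e$ set
\[
\Psi_d(t):=t^2\log t\quad(d\ge2),\qquad \Psi_1(t):=\log t .
\]

\begin{theorem}\label{thm:general}
Let Assumption \ref{A1} hold, and let $\beta:[0,\infty)\to[\e,\infty)$ be any nondecreasing function with $|b(x)|\le\beta(|x|)$. For $q\in[0,\theta)$ and $\gamma\in(0,\gamma_*)$ there are $C$ and $\alpha_0<2$, depending only on $\Theta,\beta,q,\gamma$, such that for $\alpha\in[\alpha_0,2)$,
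\begin{equation}\label{eq:general}
\|\pi_\alpha-\pi\|_q\le C\omega_\gamma(2-\alpha),
\qquad
\omega_\gamma(\eps):=\sup_{r\ge0}\ \e^{-\gamma r^\theta}\min\big\{1,\eps\Psi_d(\beta(r))\big\}.
\end{equation}
In particular, $\|\pi_\alpha-\pi\|_q\to0$ as $\alpha\uparrow2$.
\end{theorem}

The threshold and the exponent in Theorem \ref{thm:main} cannot be improved, even among smooth gradient drifts.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$ and $\kappa,\theta>0$.
\begin{enumerate}[(a)]
\item For every $\lambda\ge\gamma_*$ there is a smooth gradient field $b$, satisfying Assumptions \ref{A1} and \ref{A2} with some $K_1,K_2$, such that
\[
\limsup_{\alpha\uparrow2}\frac{\|\pi_\alpha-\pi\|_{\TV}}{(2-\alpha)^{\gamma_*/\lambda}}=\infty .
\]
\item For every $\varpi:(0,1)\to(0,\infty)$ with $\varpi(0+)=0$ there is a smooth gradient field $b$, satisfying Assumption \ref{A1} with some $K_1$, such that
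\[
\limsup_{\alpha\uparrow2}\frac{\|\pi_\alpha-\pi\|_{\TV}}{\varpi(2-\alpha)}=\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Condition \eqref{eq:WZ} implies Assumption \ref{A2} with $\lambda=\gamma_*/(50d)$. Hence \eqref{eq:linear} with $q=0$ contains \cite[Theorem 1.1]{WZ}; the range $\alpha<\alpha_0$ is trivial in total variation. For $\theta=2$, \eqref{eq:linear} also gives the weighted rate of \cite[Theorem 2.7]{LRW} as $\alpha\uparrow2$.
\item By \eqref{eq:expansion}, $\|\pi_\alpha-\pi\|_q\sim\|\nu\|_q(2-\alpha)$. So $2-\alpha$ is the exact order for every drift below the threshold. The measure $\nu$ is given by \eqref{eq:nu} and solves the linearized equation \eqref{eq:linearized}. This expansion is an analogue, for invariant measures, of the result of \cite{JSW}.
\item Theorem \ref{thm:sharp}(a) includes the critical value $\lambda=\gamma_*$. The example uses a sufficiently large $K_1$.
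\item Unlike \cite{DLSX}, we do not track the dependence of the constants on $d$, and we do not compare the laws at finite times.
\end{enumerate}
\end{remark}

\subsection{Methodology}

As in \cite{WZ}, we use Barbour's generator form of Stein's method \cite{Bar}. Our proof needs no regularity theory for $L_\alpha$ and no pointwise bounds on the density of $\pi$.

\medskip\noindent
\emph{Step 1: Solve the local Stein equation.}
The proof in \cite{WZ} solves a Poisson equation for $L_\alpha$. We solve
\begin{equation}\label{eq:poisson}
Lu=f-\pi(f)
\end{equation}
instead, so that $\pi_\alpha(f)-\pi(f)=\pi_\alpha(Lu)$. Equation \eqref{eq:poisson} was studied in \cite{PV}, and it is used in \cite{BRS} to compare the stationary laws of two diffusions.

\medskip\noindent
\emph{Step 2: Correct the test function.}
Since $\Lambda^\alpha\Lambda^\eps=-\Delta$, we have formally
\[
L_\alpha\Lambda^\eps u=Lu+b\cdot(\Lambda^\eps-I)\nabla u .
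\]
The left side has mean zero under $\pi_\alpha$, and the last term involves only slightly more than one derivative of $u$. This is in the spirit of the perturbed test function method \cite{Ev}. Where $|b|\le N$, the function $u$ varies on the scale $1/N$, and the last term has size $\eps N^2\log N$. When $d=1$, dissipativity removes both powers of $N$. This explains $\Psi_d$. To keep test functions compactly supported we cut off the kernel of $\Lambda^\eps$, an idea borrowed from the treatment of $(I-\Delta)^{1/3}$ in \cite{WZ}.

\medskip\noindent
\emph{Step 3: Truncate.}
The measure $\pi_\alpha$ has heavy tails, so the error in Step 2 need not be integrable. We show that $\pi_\alpha$ obeys the same tail bound as $\pi$ down to mass of order $\eps$. We then replace $u$ by a function that is constant far from the origin. We do this by composing with a concave function, as is customary for Lyapunov functions \cite{BKRS}. The truncation error then has a sign, whatever the size of $b$.

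\medskip\noindent
\emph{Step 4: Construct examples.}
We perturb a radial potential on thin, distant shells. For $d\ge2$ we insert wells of width $\sqrt\eps$ that carry almost no $\pi$-mass but are entered by jumps at a rate of order one. For $d=1$ we insert a step of width $\ell=2^{-1/\eps}$. At this scale the effective diffusivity $\ell^\eps$ of the stable noise equals $1/2$.

\begin{table}[H]
\centering
\begin{tabular}{c|c|c}
\hline
\textbf{Growth of $b$}&\textbf{Convergence}&\textbf{Optimality}\\
\hline
$\lambda<\gamma_*$&$\pi_\alpha=\pi+\eps\nu+o(\eps)$&$\nu\neq0$ for every drift\\
$\lambda\ge\gamma_*$&$O(\eps^s)$ for all $s<\gamma_*/\lambda$&can fail for $s=\gamma_*/\lambda$\\
unrestricted&$O(\omega_\gamma(\eps))$&can be arbitrarily slow\\
\hline
\end{tabular}
\end{table}

\noindent\textbf{Notations and Conventions.}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\mu(f)=\int f\dd\mu$. The area of the unit sphere is $\varsigma_d$, with $\varsigma_1=2$. The positive constants $C,c$ may vary between occurrences and never depend on $\eps$. We always take $\eps\le1/4$. We also use the following.
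\begin{itemize}
\item $E_\gamma(x):=\exp(\gamma\jp x^\theta)$.
\item $m:\R\to\R$ is a fixed smooth concave function with $m(t)=t$ for $t\le1/2$ and $m(t)=1$ for $t\ge2$. Thus $0\le m'\le1$, and $\frac12\min\{t,1\}\le m(t)\le\min\{t,1\}$ for $t\ge0$.
\item $C^{3/2}$ and $C^{7/4}$ stand for the H\"older spaces $C^{1,1/2}$ and $C^{1,3/4}$.
\end{itemize}

\section{Auxiliary Nonlocal Operators}\label{sec:op}

In this section we make Step 2 precise. Only the local boundedness of $b$ is used. The formula for $c_d$ shows that
\begin{equation}\label{eq:cd}
\frac{\varsigma_d\,c_d(\eps)}{\eps}\quad\text{and}\quad\frac{\varsigma_d\,c_d(2-\eps)}{2d\eps}
\end{equation}
extend to smooth positive functions of $\eps\in[0,1/4]$ that equal $1$ at $\eps=0$.

\subsection{Operators $D_\alpha$}

Put $D_\alpha:=L_\alpha-L=-\Lambda^\alpha-\Delta$. The following estimate is standard; compare \cite{DSX,DLSX}.

\begin{lemma}\label{lem:D}
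There is $C=C(d)$ such that
\[
|D_\alpha\varphi(x)|\le C\eps\Big(\|\varphi\|_{C^3(B_1(x))}+\int_{|z|>1}\frac{|\varphi(x+z)|}{|z|^{d+\alpha}}\dd z\Big).
\]
\end{lemma}

\begin{proof}
By Taylor's formula, the part of $-\Lambda^\alpha\varphi(x)$ coming from $|z|<1$ equals
\[
\frac{\varsigma_d\,c_d(\alpha)}{2d\eps}\Delta\varphi(x)+O\big(c_d(\alpha)\|\varphi\|_{C^3(B_1(x))}\big).
\]
By \eqref{eq:cd}, the coefficient of $\Delta\varphi$ is $1+O(\eps)$ and $c_d(\alpha)\le C\eps$. The last bound also controls the part coming from $|z|>1$.
\end{proof}

\subsection{Operators $T_\eps$ and $Q_\eps$}

Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Set
\[
k_\eps(z):=c_d(\eps)\frac{1-\chi(z)}{|z|^{d+\eps}},\qquad
a_\eps:=\int k_\eps(z)\dd z,\qquad g_\eps:=\Lambda^\alpha k_\eps .
\]
We have $a_\eps=c_d(\eps)\big(\varsigma_d/\eps+\int_{B_1}(1-\chi)|z|^{-d-\eps}\dd z\big)$. So $\eps\mapsto a_\eps$ extends smoothly to $[0,1/4]$, with $a_0=1$. Let $\dot a_0$ be its derivative at $0$.

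\begin{definition}[Operators $T_\eps$ and $Q_\eps$]
We define
\begin{align*}
T_\eps F(x)&:=a_\eps F(x)+c_d(\eps)\int\big(F(x)-F(x+z)\big)\frac{\chi(z)}{|z|^{d+\eps}}\dd z,\\
Q_\eps\varphi&:=g_\eps*\varphi-b\cdot(T_\eps-I)\nabla\varphi ,
\end{align*}
where $T_\eps$ acts on vector fields componentwise.
\end{definition}

\begin{lemma}\label{lem:T}
The following hold with $C=C(d)$.
\begin{enumerate}[(a)]
\item $|g_\eps(z)|\le C\eps\jp z^{-d-\alpha}$ and $\int g_\eps=0$. As $\eps\to0$, $g_\eps/\eps$ converges pointwise to a function $g_0$.
\item Let $N\ge\e$. Suppose that $|F(x)|\le A$ and $|F(x+z)-F(x)|\le A\min\{1,N|z|\}^{1/2}$ for $|z|\le1$. Then
\[
|(T_\eps-I)F(x)|\le CA\,\eps N^\eps\log N .
\]
Moreover, $\eps^{-1}(T_\eps-I)F(x)$ converges, as $\eps\to0$, to
\[
SF(x):=\dot a_0F(x)+\frac1{\varsigma_d}\int\big(F(x)-F(x+z)\big)\frac{\chi(z)}{|z|^d}\dd z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
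(a) We have $\|k_\eps\|_{L^1}\le C$ and $|\nabla^jk_\eps(z)|\le C\eps\jp z^{-d-j}$ for $j\le3$. Split the integral defining $\Lambda^\alpha k_\eps(z)$ at the radius $\jp z/2$. The inner part is at most
\[
Cc_d(\alpha)\,\eps\jp z^{-d-2}\int_0^{\jp z/2}r^{1-\alpha}\dd r\le C\eps\jp z^{-d-\alpha}.
\]
The outer part is at most $Cc_d(\alpha)\big(k_\eps(z)\jp z^{-\alpha}+\jp z^{-d-\alpha}\|k_\eps\|_{L^1}\big)$, which obeys the same bound. Since $\widehat g_\eps=|\xi|^\alpha\widehat k_\eps$, the integral of $g_\eps$ vanishes. Finally, $k_\eps/\eps$ is bounded in $C_b^3$, and it converges with its derivatives, locally uniformly, to $k_0:=\varsigma_d^{-1}(1-\chi)|z|^{-d}$. Lemma \ref{lem:D} gives $g_\eps/\eps\to g_0:=-\Delta k_0$.

(b) Use $|a_\eps-1|+c_d(\eps)\le C\eps$ and
\[
\int_0^1\min\{1,Nr\}^{1/2}r^{-1-\eps}\dd r\le N^\eps(4+\log N).
\]
The limit follows from \eqref{eq:cd} and dominated convergence.
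\end{proof}

Up to normalization, $S$ is a finite-range version of the logarithmic Laplacian of \cite{CW}. The next identity underlies the whole argument.

\begin{proposition}\label{prop:key}
If $\varphi\in C_c^\infty$, then $T_\eps\varphi\in C_c^\infty$ and
\begin{equation}\label{eq:key}
L_\alpha T_\eps\varphi=\Delta\varphi+b\cdot T_\eps\nabla\varphi-g_\eps*\varphi=L\varphi-Q_\eps\varphi .
\end{equation}
Consequently, $\pi_\alpha(L\varphi)=\pi_\alpha(Q_\eps\varphi)$.
\end{proposition}

\begin{proof}
The operator $T_\eps$ commutes with derivatives and enlarges supports by at most $1$. By construction, $T_\eps\varphi=\Lambda^\eps\varphi+k_\eps*\varphi$. Since $\alpha+\eps=2$, we get $\Lambda^\alpha T_\eps\varphi=-\Delta\varphi+g_\eps*\varphi$, which gives \eqref{eq:key}. Now apply \eqref{eq:inv} to $T_\eps\varphi$.
\end{proof}

\subsection{Extension to Nonsmooth Test Functions}

Solutions of \eqref{eq:poisson} need not be $C^2$. We use the next lemma to admit them as test functions, and again in the proof of \eqref{eq:expansion}.

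\begin{lemma}\label{lem:compact}
Let $\mathcal M$ be a family of signed measures that is bounded in total variation. Suppose that for each $r>0$,
\[
|\mu(\Delta\varphi)|\le C_r\|\varphi\|_{C^{3/2}},\qquad \mu\in\mathcal M,\ \varphi\in C_c^\infty(B_r).
\]
Then the measures in $\mathcal M$ have densities, and these form a relatively compact subset of $L^1(B_r)$ for every $r$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(B_r)$ with $|f|\le1$, and let $v$ be its Newtonian potential. Then $\Delta v=f$ and $\|v\|_{C^{7/4}(B_{r+3})}\le C_r$. For $|y|\le1$, the function $v_y:=v(\cdot+y)-v$ therefore satisfies $\|v_y\|_{C^{3/2}(B_{r+2})}\le C_r|y|^{1/4}$. Take $\zeta\in C_c^\infty(B_{r+2})$ equal to $1$ on $B_{r+1}$. Since
\[
f(\cdot+y)-f=\Delta(\zeta v_y)-2\nabla\zeta\cdot\nabla v_y-v_y\Delta\zeta,
\]
we obtain $|\mu(f(\cdot+y)-f)|\le C_r|y|^{1/4}$. Hence $\mu$ differs from its mollification at scale $\delta$ by at most $C_r\delta^{1/4}$ in total variation on $B_r$. For fixed $\delta$, the mollifications are relatively compact in $L^1(B_r)$ by the Arzel\`a--Ascoli theorem. Both assertions follow.
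\end{proof}

Let $\mathcal W:=\bigcap_{s<\infty}W^{2,s}_{\rm loc}(\R^d)$. Let $\cX$ consist of those $w\in\mathcal W$ that are constant outside a compact set and satisfy $\Delta w\in L^\infty$.

\begin{lemma}\label{lem:ext}
The measures $\pi$ and $\pi_\alpha$ are absolutely continuous, and
\[
\pi(Lw)=0,\qquad\pi_\alpha(Lw)=\pi_\alpha(Q_\eps w),\qquad w\in\cX .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:T}, every $\varphi\in C^{3/2}$ supported in $B_r$ satisfies
\begin{equation}\label{eq:Qloc}
\sup|Q_\eps\varphi|\le C_r\,\eps\|\varphi\|_{C^{3/2}} .
\end{equation}
In view of \eqref{eq:inv} and Proposition \ref{prop:key}, Lemma \ref{lem:compact} applies to $\{\pi,\pi_\alpha\}$. This gives absolute continuity. Both $L$ and $Q_\eps$ annihilate constants, so we may assume that $w$ has compact support. Its mollifications $w_\delta$ converge to $w$ in $C^{3/2}$, because $w\in C^{7/4}$. Also, $\Delta w_\delta\to\Delta w$ boundedly and almost everywhere. So both identities pass from $w_\delta$ to $w$.
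\end{proof}

\section{Estimates for Invariant Measures and Poisson Equations}\label{sec:est}

In this section and the next, Assumption \ref{A1} holds and $\beta$ is as in Theorem \ref{thm:general}. Constants may depend on $\Theta$, on $\beta$, and on the exponents that have been fixed. Given $q\in[0,\theta)$, we choose $p$ and restrict $\eps$ so that
\begin{equation}\label{eq:p}
\max\{1,q+2-\theta\}<p<2,\qquad \eps\le\tfrac12\min\{\theta,2-p\}.
\end{equation}

\subsection{Invariant Measures $\pi$ and $\pi_\alpha$}

Put $P(x):=\jp x^p$ and $a(x):=-b(x)\cdot x/\jp x^2$.

\begin{lemma}\label{lem:lyap}
Let $\gamma\in(0,\gamma_*)$. There are $r_0\ge1$ and $c>0$ such that for $|x|\ge r_0$,
\[
a\ge c\jp x^{\theta-2},\qquad LE_\gamma\le-caE_\gamma,\qquad LP\le-caP,\qquad L_\alpha P\le-caP .
\]
In particular, $LE_\gamma\le C$ on $\R^d$.
\end{lemma}

\begin{proof}
Assumption \ref{A1} gives $a\ge(\kappa-o(1))\jp x^{\theta-2}$ as $|x|\to\infty$. Direct differentiation gives
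\[
\frac{LE_\gamma}{E_\gamma}\le\gamma\theta\jp x^\theta\big(-a+\gamma\theta\jp x^{\theta-2}+C\jp x^{-2}\big),
\qquad
\frac{LP}{P}\le-pa+C\jp x^{-2}.
\]
Splitting the integral at $|z|=\jp x/2$, we also find
\[
|\Lambda^\alpha P(x)|\le C\eps\Big(\jp x^{p-2}\int_0^{\jp x/2}r^{1-\alpha}\dd r+\int_{\jp x/2}^\infty r^{p-1-\alpha}\dd r\Big)\le C\jp x^{p-\alpha}.
\]
Hence $L_\alpha P/P\le-pa+C\jp x^{\theta/2-2}$. Since $\gamma\theta<\kappa$, the lemma follows.
\end{proof}

We now join the two Lyapunov functions at the place where $E_\gamma\approx P/\eps$.

\begin{proposition}[Tail estimates]\label{prop:tail}
Let $q\in[0,\theta)$ and $\gamma\in(0,\gamma_*)$. Then $\pi(E_\gamma)\le C$, and for all sufficiently small $\eps$,
\begin{equation}\label{eq:tail}
\int\min\{E_\gamma,\eps^{-1}\jp x^q\}\dd\pi_\alpha\le C .
\end{equation}
If $d=1$, then also
\begin{equation}\label{eq:tail1}
\int|b|\min\{E_\gamma,\eps^{-1}\}\dd\pi_\alpha\le C .
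\end{equation}
\end{proposition}

\begin{proof}
Fix $\gamma'\in(\gamma,\gamma_*)$, put $E:=E_{\gamma'}$, and take $r_0$ from Lemma \ref{lem:lyap} for $\gamma'$. The function $F(y_1,y_2):=y_2\,m(y_1/y_2)$ on $(0,\infty)^2$ is concave, homogeneous of degree one, and nondecreasing in each variable. Set
\[
V:=F(E,P/\eps),\qquad\text{so that}\qquad \tfrac12\min\{E,P/\eps\}\le V\le\min\{E,P/\eps\}.
\]
By concavity, $LV\le\partial_1F\,LE+\partial_2F\,LP/\eps$. Lemma \ref{lem:lyap} and Euler's identity give
\begin{equation}\label{eq:LV}
LV\le-caV\ \text{ on }B_{r_0}^c,\qquad LV\le CV\le C\ \text{ on }B_{r_0}.
\end{equation}
We claim that for some $r_1\ge r_0$ and all small $\eps$,
\begin{equation}\label{eq:LaV}
L_\alpha V\le C-c\,aV\one_{B_{r_1}^c}.
\end{equation}

Put $n:=2+3\theta$. We have $\eps V=P\,m(\eps E/P)$, and all derivatives of $t\mapsto m(\e^t)$ are bounded. So $|\nabla^j(\eps V)|\le C\jp x^n$ for $j\le3$. Since also $0\le\eps V\le P$, Lemma \ref{lem:D} yields
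\begin{equation}\label{eq:DV}
|D_\alpha V(x)|\le C\jp x^n .
\end{equation}
Suppose first that $\jp x^{n+3}\le1/\eps$. Then $V\ge c\jp x^{n+3}$, and hence $aV\ge c\jp x^{n+1}$ if $|x|\ge r_0$. Thus \eqref{eq:LV} and \eqref{eq:DV} imply \eqref{eq:LaV} at $x$, with $r_1$ independent of $\eps$.

Suppose next that $\jp x^{n+3}>1/\eps$. For small $\eps$ this forces $|x|>r_1$ and $\eps E/P>E\jp x^{-n-5}>2$. So $V=P/\eps$ near $x$, while $V\le P/\eps$ everywhere. Therefore
\[
L_\alpha V(x)\le\eps^{-1}L_\alpha P(x)\le-ca(x)V(x).
\]
This proves \eqref{eq:LaV}.

For $j\ge1$, the function $V_j:=j\,m(V/j)$ is smooth and constant outside a compact set. Concavity of $m$ gives $L_\alpha V_j\le m'(V/j)L_\alpha V$. Hence
\[
0=\pi_\alpha(L_\alpha V_j)\le C-c\int_{B_{r_1}^c}m'(V/j)\,aV\dd\pi_\alpha .
\]
By Fatou's lemma, $\int_{B_{r_1}^c}aV\dd\pi_\alpha\le C$. This implies \eqref{eq:tail}, because $a\ge c\jp x^{\theta-2}$, $\gamma'>\gamma$ and $p+\theta-2>q$. If $d=1$, then $a\ge c|b|/\jp x$ on $B_{r_1}^c$, and \eqref{eq:tail1} follows because $p>1$. The same truncation, with $L$ and $E$ in place of $L_\alpha$ and $V$, gives $\pi(E_\gamma)\le C$.
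\end{proof}

\subsection{The Local Poisson Equation}

We use four classical facts about $\Delta+b\cdot\nabla$ with bounded measurable $b$: the maximum principle, the solvability of the Dirichlet problem in balls, the interior $W^{2,s}$ estimate, and Harnack's inequality \cite[Theorems 9.1, 9.15, 9.11 and 8.20]{GT}. Their constants depend on $b$ only through a bound for $|b|$ on the domain. For $d=1$ they are elementary. Put
\[
N(x):=\beta(|x|+2),\qquad
N_*(x):=\begin{cases}N(x),&d\ge2,\\1,&d=1.\end{cases}
\]

\begin{proposition}[Growth estimates of $u$ and $\nabla u$]\label{prop:poisson}
Let $f\in C_c^\infty$ with $|f|\le\jp x^q$. Then \eqref{eq:poisson} has a solution $u\in\mathcal W$ with the following properties, where $C_0$ and $C$ do not depend on $f$.
\begin{enumerate}[(a)]
\item $|u(x)|\le C_0\jp x^p$.
\item For $x\in\R^d$ and $|z|\le1$,
\begin{align*}
|\nabla u(x+z)|&\le CN_*(x)\jp x^{p+q},\\
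|\nabla u(x+z)-\nabla u(x)|&\le CN_*(x)\jp x^{p+q}\min\{1,N(x)|z|\}^{1/2}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We first prove an a priori estimate for $u\in\mathcal W$:
\begin{equation}\label{eq:apriori}
|Lu|\le\jp x^q\ \text{ and }\ u=o(\jp x^p)\text{ at infinity}
\quad\Longrightarrow\quad |u-u(0)|\le C\jp x^p .
\end{equation}
By Lemma \ref{lem:lyap}, $LP\le-c\jp x^q$ outside $B_{r_0}$. The functions $\pm u-P/c$ are therefore subsolutions there, and they tend to $-\infty$. The maximum principle gives
\begin{equation}\label{eq:outer}
\inf_{B_{r_0}}u-CP\le u\le\sup_{B_{r_0}}u+CP\quad\text{on }\R^d .
\end{equation}
In particular, $\osc_{B_{4r_0}}u\le\osc_{B_{r_0}}u+C$. In $B_{4r_0}$, write $u=u_1+u_2$, where $Lu_1=0$ and $u_2$ has zero boundary values. Then $|u_2|\le C$. Apply Harnack's inequality to $\sup u_1-u_1$ and to $u_1-\inf u_1$. This gives
\[
\osc_{B_{r_0}}u\le\vartheta\osc_{B_{4r_0}}u+C
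\]
with a constant $\vartheta<1$. Hence $\osc_{B_{r_0}}u\le C$, and \eqref{eq:apriori} follows from \eqref{eq:outer}.

We now construct $u$. For $\delta\in(0,1)$, solve $Lu-\delta u=f$ in $B_j$ with zero boundary values and let $j\to\infty$ along a subsequence. By the maximum principle and the interior estimate, we obtain $u_\delta\in\mathcal W$ with
\[
Lu_\delta=f+\delta u_\delta,\qquad|\delta u_\delta|\le\|f\|_\infty .
\]
Take $p'<p$ that still satisfies the first condition in \eqref{eq:p}. By \eqref{eq:apriori} with $p'$ in place of $p$, we have $|u_\delta-u_\delta(0)|\le C\|f\|_\infty\jp x^{p'}$. Along a sequence $\delta\to0$, the functions $u_\delta-u_\delta(0)$ converge weakly in each $W^{2,s}_{\rm loc}$, $1<s<\infty$, and $-\delta u_\delta(0)$ converges to a number $c_f$. The limit $u$ satisfies
\[
Lu=f-c_f,\qquad u(0)=0,\qquad u=o(\jp x^p).
\]

To identify $c_f$, fix $\gamma\in(0,\gamma_*)$ and $\tau>0$, and let $v:=\pm u+\tau E_\gamma$. Then $j\,m(v/j)\in\cX$. Lemma \ref{lem:ext} and $m''\le0$ give
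\[
0\le\pi\big(m'(v/j)Lv\big)\le\pm\pi\big(m'(v/j)(f-c_f)\big)+C\tau .
\]
Let $j\to\infty$ and then $\tau\to0$. We find $c_f=\pi(f)$. By Proposition \ref{prop:tail}, $|\pi(f)|\le C$, so $|Lu|\le C\jp x^q$. Now \eqref{eq:apriori} gives (a).

(b) Write $N=N(x)$ and let $|y-x|\le1$. In $B_1$, the function $\tilde u(z):=u(y+z/N)$ satisfies
\[
|\Delta\tilde u+\tilde b\cdot\nabla\tilde u|\le C\jp x^q,\qquad|\tilde u|\le C\jp x^p,
\]
where $\tilde b(z):=b(y+z/N)/N$ is bounded by $1$. The interior estimate and Morrey's inequality give $\|\tilde u\|_{C^{3/2}(B_{1/2})}\le C\jp x^{p+q}$. Scaling back, we get both bounds with $N$ in place of $N_*$; for $|z|\ge1/(2N)$ the second follows from the first. This settles the case $d\ge2$.

Let $d=1$ and $y\ge r_0$, so that $b\le0$ on $[y,\infty)$. By (a) and the mean value theorem, $|u'(y_1)|\le C\jp y^p$ for some $y_1\in[y,y+1]$. Integrating the equation gives
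\[
u'(y)=u'(y_1)\,\e^{\int_y^{y_1}b}-\int_y^{y_1}\big(f(t)-\pi(f)\big)\e^{\int_y^tb}\dd t .
\]
Hence $|u'(y)|\le C\jp y^{p+q}$. The case $y\le-r_0$ is symmetric, and the previous paragraph covers $|y|\le r_0$. The equation then gives $|u''|\le CN(x)\jp x^{p+q}$ on $B_1(x)$, and (b) follows.
\end{proof}

The number $c_f$ above was constructed without reference to $\pi$. So the proof also shows that $\pi$ is unique.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proof}

\subsection{The Truncated Test Function}

Fix $q\in[0,\theta)$ and $\gamma\in(0,\gamma_*)$. Choose
\[
q<q'<\theta,\qquad\gamma<\gamma_1<\gamma_2<\gamma_3<\gamma_*,\qquad \gamma/\gamma_1<\sigma<1 .
\]
Write $\omega:=\omega_\gamma(\eps)$. Taking $r=0$ in \eqref{eq:general} shows that $\omega\ge\eps$. Put
\[
Y:=\min\{E_{\gamma_1},\eps^{-1}\},\qquad
\mathfrak b:=\begin{cases}1,&d\ge2,\\1+|b|,&d=1.\end{cases}
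\]
We take $\eps$ so small that \eqref{eq:p} holds and Proposition \ref{prop:tail} gives
\begin{equation}\label{eq:moments}
\pi_\alpha(\mathfrak bY)\le C,\qquad \pi_\alpha\big(\min\{E_{\gamma_3},\eps^{-1}\jp x^{q'}\}\big)\le C .
\end{equation}
Let $f$ and $u$ be as in Proposition \ref{prop:poisson}. For a parameter $t\in(0,1]$, define
\[
\tau:=t\omega,\qquad R:=\big(\gamma_2^{-1}\log(1/\tau)\big)^{1/\theta},\qquad J:=2(C_0R^p+1),
\]
and
\[
v:=u+\tau E_{\gamma_2},\qquad w:=J\,m(v/J).
\]
Since $v\to\infty$ at infinity and $\Delta v$ is locally bounded, $w$ belongs to $\cX$.

\begin{proposition}\label{prop:w}
For each $t\in(0,1]$ there are $\delta_t>0$ and $C_t$ such that, whenever $\omega\le\delta_t$, we have $R\ge1$ and
\begin{align}
\pi_\alpha(f)-\pi(f)&\ge\pi_\alpha(Q_\eps w)-Ct\omega-C\eps R^{q-q'},\label{eq:w1}\\
|Q_\eps w|&\le C_t\,\omega\,\mathfrak b\,Y^\sigma .\label{eq:w2}
\end{align}
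The constants do not depend on $f$ or $\eps$, and $C$ does not depend on $t$.
\end{proposition}

\begin{proof}
We take $\delta_t\le\e^{-\gamma_2}$, so that $R\ge1$. If $\jp x\le R$, then $\tau E_{\gamma_2}\le1$ and $v\le J/2$. Thus
\begin{equation}\label{eq:bulk}
w=v\quad\text{and}\quad m'(v/J)=1\qquad\text{on }\{\jp x\le R\}.
\end{equation}
Since $m''\le0$ and $LE_{\gamma_2}\le C$, we have almost everywhere
\[
Lw\le m'(v/J)\big(f-\pi(f)+C\tau\big)\le f-\pi(f)+C\tau+C\jp x^q\one_{\{\jp x>R\}} .
\]
If $\jp x>R$, then $\tau E_{\gamma_2}>1$, so $\jp x^q\le C\tau E_{\gamma_3}$. In that case also $\jp x^q\le R^{q-q'}\jp x^{q'}$. Hence
\[
\jp x^q\one_{\{\jp x>R\}}\le\big(C\tau+\eps R^{q-q'}\big)\min\{E_{\gamma_3},\eps^{-1}\jp x^{q'}\}.
\]
Integrate against $\pi_\alpha$ and use Lemma \ref{lem:ext} and \eqref{eq:moments}. This proves \eqref{eq:w1}.

For \eqref{eq:w2}, let $G:=\{v\le2J\}$ and $\Omega:=\{x:\dist(x,G)\le1\}$. Outside $G$ we have $w=J$. So $(T_\eps-I)\nabla w$ vanishes outside $\Omega$. If $\jp x>R$, then $J\le C\jp x^p$. Together with \eqref{eq:bulk} and $v\ge-|u|$, this shows that
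\begin{equation}\label{eq:G}
|w|\le C\jp x^p\ \text{ on }\R^d,\qquad \tau E_{\gamma_2}\le C\jp x^p\ \text{ on }G .
\end{equation}
Since $E_{\gamma_1}(x)\le CE_{\gamma_2}(y)\jp y^{-p}$ for $|x-y|\le1$, it follows that
\begin{equation}\label{eq:Omega}
E_{\gamma_1}\le\frac C\tau\le\frac C{t\eps},\quad\text{and hence}\quad E_{\gamma_1}\le C_tY,\qquad\text{on }\Omega .
\end{equation}

\emph{The convolution term.} On $G$ we have $|w|\le CE_{\gamma_1}^\sigma\le C\tau^{-\sigma}$. Outside $G$ we have $w=J\le C\tau^{-\sigma}$. So Lemma \ref{lem:T}(a), \eqref{eq:p} and \eqref{eq:G} give
\[
|g_\eps*w|\le C\eps\min\{\jp x^p,\tau^{-\sigma}\}\le C_t\,\omega Y^\sigma .
\]

\emph{The drift term.} Let $x\in\Omega$ and $N=N(x)$. Below, $n$ is an exponent that depends only on $\theta$ and may increase from line to line. Write
\[
\nabla w=A_0\nabla u+A_1,\qquad A_0:=m'(v/J),\qquad A_1:=A_0\,\tau\nabla E_{\gamma_2}.
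\]
The functions $A_0,A_1$ are $C^1$ and vanish outside $G$. By \eqref{eq:G} and Proposition \ref{prop:poisson}(b), they satisfy $|A_i|\le C\jp x^n$ and $|\nabla A_i|\le CN\jp x^n$ on $B_1(x)$. So for $|z|\le1$,
\[
|A_i(x+z)-A_i(x)|\le C\jp x^n\min\{1,N|z|\}.
\]
Using Proposition \ref{prop:poisson}(b) again, we see that $F=\nabla w$ satisfies the hypothesis of Lemma \ref{lem:T}(b) with $A=CN_*(x)\jp x^n$. Since $|b|N_*\log N\le\mathfrak b\,\Psi_d(N)$, we obtain
\begin{equation}\label{eq:drift}
|b\cdot(T_\eps-I)\nabla w|(x)\le C\,\mathfrak b(x)\jp x^nN^\eps\,\eps\Psi_d(N).
\end{equation}
Put $r:=|x|+2$. As $\gamma<\sigma\gamma_1$, we have $\jp x^n\e^{\gamma r^\theta}\le CE_{\gamma_1}(x)^\sigma$. By \eqref{eq:Omega},
\[
\omega\e^{\gamma r^\theta}\le Ct^{-\sigma}\omega^{1-\sigma}<1
\]
if $\delta_t$ is small enough. The definition of $\omega$ then forces $\eps\Psi_d(N)\le\omega\e^{\gamma r^\theta}<1$. In particular, $N^\eps\le\e$. So the right side of \eqref{eq:drift} is at most $C\omega\,\mathfrak bE_{\gamma_1}^\sigma\le C_t\,\omega\,\mathfrak bY^\sigma$. This proves \eqref{eq:w2}.
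\end{proof}

\subsection{Upper Bounds and the First-Order Expansion}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\omega>\delta_1$, it suffices to note that $\|\pi_\alpha\|_q+\|\pi\|_q\le C$ by Proposition \ref{prop:tail}. If $\omega\le\delta_1$, then Proposition \ref{prop:w} with $t=1$ and \eqref{eq:moments} give $\pi(f)-\pi_\alpha(f)\le C\omega$. Taking the supremum over $f$ proves \eqref{eq:general}. Finally, for every $r$,
\[
\omega_\gamma(\eps)\le\eps\Psi_d(\beta(r))+\e^{-\gamma r^\theta},
\]
so $\omega_\gamma(\eps)\to0$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\beta(|x|)$ be $\e$ plus the right side of \eqref{eq:growth}. For every $\lambda'>\lambda$ we have $\Psi_d(\beta(r))\le C\e^{\lambda'r^\theta}$.

Suppose that $\lambda\ge\gamma_*$. The inequality $\min\{1,y\}\le y^{\gamma/\lambda'}$ gives $\omega_\gamma(\eps)\le C\eps^{\gamma/\lambda'}$. Choose $\gamma<\gamma_*$ and $\lambda'>\lambda$ with $\gamma/\lambda'\ge s$. Then Theorem \ref{thm:general} yields (b).

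From now on let $\lambda<\gamma<\gamma_*$. Then $\eps\le\omega\le C\eps$, and Theorem \ref{thm:general} yields \eqref{eq:linear}. It remains to study $\nu_\eps:=(\pi_\alpha-\pi)/\eps$.

\smallskip
\emph{Convergence on test functions.} Fix $f$, $u$ and $t$, and let $\eps\to0$. Then $\tau\to0$ and $R\to\infty$. By \eqref{eq:bulk}, \eqref{eq:G}, Lemma \ref{lem:T} and dominated convergence,
\[
Z_\eps:=\eps^{-1}Q_\eps w\longrightarrow Q_0u:=g_0*u-b\cdot S\nabla u\qquad\text{pointwise}.
\]
By \eqref{eq:w2}, $|Z_\eps|\le C_t\mathfrak bY^\sigma$. So $Z_\eps$ is bounded on each ball, uniformly in $\eps$. Since $\pi_\alpha\to\pi$ in total variation,
\[
\int_{B_r}Z_\eps\dd\pi_\alpha\to\int_{B_r}Q_0u\dd\pi\qquad\text{for every }r .
\]
The same holds with absolute values, so $Q_0u\in L^1(\pi)$ by \eqref{eq:moments}. Moreover, \eqref{eq:moments} gives
\[
\int_{B_r^c}|Z_\eps|\dd\pi_\alpha\le C_t\min\{\e^{\gamma_1r^\theta},\eps^{-1}\}^{\sigma-1}.
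\]
Therefore $\pi_\alpha(Z_\eps)\to\pi(Q_0u)$. Dividing \eqref{eq:w1} by $\eps$, we find
\[
\liminf_{\eps\to0}\nu_\eps(f)\ge\pi(Q_0u)-Ct .
\]
Let $t\to0$, and then apply the result to the pair $(-f,-u)$. Since $Q_0$ is linear, we obtain
\begin{equation}\label{eq:nu}
\lim_{\eps\to0}\nu_\eps(f)=\int\big(g_0*u-b\cdot S\nabla u\big)\dd\pi .
\end{equation}

\smallskip
\emph{Convergence in norm.} For $\varphi\in C_c^\infty$, Proposition \ref{prop:key} gives
\[
\nu_\eps(\Delta\varphi)=\eps^{-1}\pi_\alpha(Q_\eps\varphi)-\nu_\eps(b\cdot\nabla\varphi).
\]
By \eqref{eq:Qloc} and \eqref{eq:linear}, Lemma \ref{lem:compact} applies to $\{\nu_\eps\}$. By \eqref{eq:linear} with $q'$ in place of $q$, we also have $\int_{B_r^c}\jp x^q\dd|\nu_\eps|\le Cr^{q-q'}$ for small $\eps$. So every sequence $\nu_{\eps_j}$ with $\eps_j\to0$ has a subsequence that converges in $\|\cdot\|_q$. By \eqref{eq:nu}, all the limits coincide. This proves \eqref{eq:expansion}. The limit $\nu$ does not depend on $q$, since it is also the limit in total variation.

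\smallskip
\emph{The limit is nonzero.} For $\varphi\in C_c^\infty$, \eqref{eq:inv} gives $\nu_\eps(L\varphi)=-\eps^{-1}\pi_\alpha(D_\alpha\varphi)$. The symbol of $D_\alpha$ is $|\xi|^2-|\xi|^\alpha$. So $\eps^{-1}D_\alpha\varphi$ converges uniformly to $\mathcal D\varphi$, where $\mathcal D$ has symbol $|\xi|^2\log|\xi|$. Hence
\begin{equation}\label{eq:linearized}
\nu(L\varphi)=-\pi(\mathcal D\varphi),\qquad\varphi\in C_c^\infty .
\end{equation}
If $\nu=0$, then $|\xi|^2\log|\xi|\,\widehat\pi(\xi)$ vanishes identically. This is impossible, because $\widehat\pi$ is continuous and $\widehat\pi(0)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Both parts of the theorem follow from one construction.

\begin{proposition}\label{prop:example}
Let $\mathcal E$ be a function on $[1,\infty)$ with $0<\mathcal E(R)\le R^{6\theta}\e^{-\gamma_*R^\theta}$. Then there are $U\in C^\infty(\R^d)$ and radii $R_n$, with $R_{n+1}\ge R_n+10$, such that the following hold for $b:=-\nabla U$ and $\eps_n:=\mathcal E(R_n)$.
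\begin{enumerate}[(a)]
\item The field $b$ satisfies Assumption \ref{A1} with the given $\kappa,\theta$ and some $K_1$. Moreover,
\[
|b(x)|\le C\jp x^\theta+C\sum_n\beta_n\one_{\{R_n\le|x|\le R_n+4\}},
\qquad
\beta_n:=\begin{cases}\eps_n^{-1/2}\log^3(1/\eps_n),&d\ge2,\\ 2^{1/\eps_n},&d=1.\end{cases}
\]
\item For all large $n$, $\ \|\pi_{2-\eps_n}-\pi\|_{\TV}\ge R_n^{6\theta+1}\e^{-\gamma_*R_n^\theta}$.
\end{enumerate}
\end{proposition}

For these smooth drifts, $\pi_\alpha$ exists when $\alpha$ is close to $2$, by Lemma \ref{lem:lyap} and the Krylov--Bogoliubov theorem. We prove the proposition in the next three subsections. Constants there do not depend on $n$.

\subsection{The Potential}

Put $k:=(d+8)\theta+2$. Let $U_0$ be smooth and radial, with
\[
U_0(x)=\gamma_*|x|^\theta-k\log|x|\qquad\text{for }|x|\ge1 .
\]
To a radius $R$ we attach the numbers $\eps:=\mathcal E(R)$, $h:=R^{-\theta}$ and
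\[
(\ell,M):=\begin{cases}\big(\sqrt\eps,\ \log^3(1/\eps)\big),&d\ge2,\\[2pt] \big(2^{-1/\eps},\ 1\big),&d=1.\end{cases}
\]
Take $R_1\ge10$ so large that $\max\{\eps,\ell\}\le h\le1/4$ for all $R\ge R_1$. Define recursively
\[
R_{n+1}:=R_n+10+\exp(M_1+\dots+M_n),
\]
where the subscript $n$ refers to the radius $R_n$. Below we specify smooth functions $W_n$ such that
\begin{equation}\label{eq:W}
\begin{gathered}
W_n=0\ \text{ for }|x|\le R_n,\qquad W_n=M_n\ \text{ for }|x|\ge R_n+4h_n,\\
x\cdot\nabla W_n\ge0,\qquad|\nabla W_n|\le CM_n/\ell_n=C\beta_n .
\end{gathered}
\end{equation}
Set $U:=U_0+\sum_nW_n$. Then $b\cdot x\le-x\cdot\nabla U_0=-\kappa|x|^\theta+k$ for $|x|\ge1$, and part (a) follows.

By uniqueness, $\pi$ has the bounded density $\rho=\e^{-U}/\int\e^{-U}$. We now fix a large $n$, drop it from the notation, and put
\[
\alpha:=2-\eps,\qquad \mathfrak d:=\|\pi_\alpha-\pi\|_{\TV}.
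\]
Let $\varrho$ be the value of $\rho$ on the sphere $|x|=R$. Since $\exp(M_1+\dots+M_{n-1})\le R$,
\begin{equation}\label{eq:rho1}
\varrho\ge cR^{k-1}\e^{-\gamma_*R^\theta}.
\end{equation}
For $\big||x|-R\big|\le4$ we have $|\nabla U_0|\le CR^{\theta-1}=C/(Rh)$. Hence, as $n\to\infty$,
\begin{equation}\label{eq:rho2}
\rho=(1+o(1))\,\varrho\,\e^{-W}\qquad\text{uniformly on }\{R\le|x|\le R+4h\}.
\end{equation}
Finally, fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,0]$ and $\eta=1$ on $[1,\infty)$.

\subsection{The Case $d\ge2$}

Let $r:=(x_1^2+x_2^2)^{1/2}$. Let $\phi\in\R/8\mathbb Z$ be the polar angle in the $(x_1,x_2)$-plane, rescaled so that a full turn has length $8$. Fix smooth, even, $8$-periodic functions $H,\psi:\R\to[0,1]$ such that
\begin{gather*}
H\ge\tfrac12\ \text{ on }[0,2],\qquad H'\ge\tfrac14\ \text{ on }[1,2],\qquad H=0\ \text{ on }[3,4],\\
\psi=1\ \text{ on }[0,1],\qquad\psi=0\ \text{ on }[2,4],\qquad \psi'(t)=-c_0\e^{-y(t)}\ \text{ on }(1,2).
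\end{gather*}
Here $y(t):=1/((t-1)(2-t))$, and $c_0$ is a normalizing constant. On $(1,2)$ we have $|\psi''|\le y^2|\psi'|$, so
\[
-MH'\psi'-|\psi''|\ge c_0(M/4-y^2)\e^{-y}.
\]
The right side is negative only if $y>\sqrt M/2$. By evenness and periodicity, it follows that
\begin{equation}\label{eq:psi}
-MH'\psi'-|\psi''|\ge-C\e^{-\sqrt M/4}\qquad\text{on }\R .
\end{equation}

Let $N:=\lceil R/\ell\rceil$, and define
\[
\Xi(x):=\eta\Big(\frac{4r}{|x|}-1\Big)H(N\phi),\qquad
W:=M\Big[\eta\Big(\frac{|x|-R}h\Big)\Xi+\eta\Big(\frac{|x|-R}h-3\Big)(1-\Xi)\Big].
\]
The function $\Xi$ is smooth away from the origin, is constant along rays, and takes values in $[0,1]$. Also, $|\nabla\Xi|\le CN/|x|$. So \eqref{eq:W} holds.

Consider the circle of radius $R+2h$ about the origin in the $(x_1,x_2)$-plane. Let $\cT$ and $\cT'$ be its open neighbourhoods of radii $h$ and $h/2$. Both have volume comparable to $Rh^{d-1}$, and
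\[
W=MH(N\phi)\qquad\text{on }\cT .
\]
Choose $\zeta\in C_c^\infty(\cT)$, independent of $\phi$, with $0\le\zeta\le1$, $\zeta=1$ on $\cT'$ and $|\nabla^j\zeta|\le Ch^{-j}$ for $j\le3$. Our test function is
\[
\varphi:=\zeta\,\psi(N\phi)\ge0,\qquad\text{with}\quad|\nabla^j\varphi|\le C\ell^{-j}\quad(j\le3).
\]

We first bound $L_\alpha\varphi$ from below on all of $\R^d$. Note that $\eps\ell^{-\alpha}=\ell^\eps\in[1/2,1]$. Applying Lemma \ref{lem:D} to $\varphi(\ell\,\cdot)$ and scaling back, we get
\[
-\Lambda^\alpha\varphi=\ell^\eps\Delta\varphi+O(\eps\ell^{-\alpha})=\ell^\eps\Delta\varphi+O(1).
\]
On $\cT$ we have $\Delta\phi=0$, and $\nabla\phi$ is orthogonal to both $\nabla\zeta$ and $\nabla U_0$. Therefore
\[
\ell^\eps\Delta\varphi+b\cdot\nabla\varphi
=\psi\,\big(\ell^\eps\Delta\zeta-\nabla U_0\cdot\nabla\zeta\big)
+\zeta N^2|\nabla\phi|^2\big(\ell^\eps\psi''-MH'\psi'\big),
\]
where $\psi$, $H$ and their derivatives are evaluated at $N\phi$. The first term is $O(h^{-2})$. By \eqref{eq:psi}, the second is at least $-C\eps^{-1}\e^{-\sqrt M/4}$, which is bounded below by the choice of $M$. Thus
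\begin{equation}\label{eq:sub}
L_\alpha\varphi\ge-Ch^{-2}\qquad\text{on }\R^d .
\end{equation}

Let $\Sigma$ be the support of $\varphi$, and let $F:=\{x\in\cT':H(N\phi)=0\}$. On $\Sigma$ we have $H(N\phi)\ge1/2$, so $F$ and $\Sigma$ are disjoint. For $x\notin\Sigma$,
\[
L_\alpha\varphi(x)=c_d(\alpha)\int\frac{\varphi(z)}{|x-z|^{d+\alpha}}\dd z\ge0 .
\]
If $x\in F$, a rotation by at most one period of $\psi(N\phi)$ moves $x$ to a point $x'$ with $|x-x'|\le C\ell$ and $\varphi(x')=1$. Then $\varphi\ge1/2$ on $B_{c\ell}(x')$. So $L_\alpha\varphi(x)\ge c\eps\ell^{-\alpha}\ge c$. Combining this with \eqref{eq:sub}, we have
\[
L_\alpha\varphi\ge c\one_F-Ch^{-2}\one_\Sigma .
\]
Integration against $\pi_\alpha$ gives $c\pi_\alpha(F)\le Ch^{-2}\pi_\alpha(\Sigma)$. Hence
\[
\pi(F)\le Ch^{-2}\big(\pi(\Sigma)+\mathfrak d\big).
\]
The set $F$ fills at least a quarter of $\cT'$. So \eqref{eq:rho2} gives
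\[
\pi(F)\ge c\varrho Rh^{d-1},\qquad\pi(\Sigma)\le C\varrho Rh^{d-1}\e^{-M/2}.
\]
Since $M\ge cR^{3\theta}$, we have $h^{-2}\e^{-M/2}\to0$. With \eqref{eq:rho1}, we conclude that for large $n$,
\[
\mathfrak d\ge c\varrho Rh^{d+1}\ge cR^{7\theta+2}\e^{-\gamma_*R^\theta}.
\]
This proves Proposition \ref{prop:example}(b) for $d\ge2$.

\subsection{The Case $d=1$}

Take $W(x):=\eta((|x|-R)/\ell)$, which satisfies \eqref{eq:W}. On $[R-4,R+4]$ we have
\[
b=b_0+b_1,\qquad b_0:=-U_0',\qquad b_1:=-\ell^{-1}\eta'\big((x-R)/\ell\big).
\]
For large $n$ we have $-C/h\le b_0\le0$ there. In particular, $|b_1|\le|b|$. Let
\[
\mathcal I:=[R,R+\ell],\qquad \mathcal I':=\{x:\dist(x,\mathcal I)\le\eps\}.
\]
Put $\bar\Phi:=1+\e^2$ and $\Phi:=\bar\Phi/2+\e^{2\eta}$. The function $\Phi$ equals $\Phi_-:=(3+\e^2)/2$ on $(-\infty,0]$ and $\Phi_+:=(1+3\e^2)/2$ on $[1,\infty)$. Direct computation gives
\begin{equation}\label{eq:Phi}
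\Phi'=\eta'\,(2\Phi-\bar\Phi),\qquad \Phi_-+\Phi_+=2\bar\Phi,\qquad \Phi_--\frac{\Phi_+}\e=\frac{(\e-1)^3}{2\e}>0 .
\end{equation}
Choose $\zeta\in C_c^\infty((R-3h,R+3h))$ with $\zeta=1$ on $[R-2h,R+2h]$ and $|\zeta^{(j)}|\le Ch^{-j}$ for $j\le2$. Set
\[
\varphi(x):=\zeta(x)\int_R^x\Phi\Big(\frac{y-R}\ell\Big)\dd y,\qquad f:=\one_{\mathcal I^c}\,L\varphi .
\]
Then $|\varphi|+|\varphi'|\le C$ and $|\varphi''|\le C/\ell$ everywhere, and $|\varphi''|\le C/h$ outside $\mathcal I$. In particular, $|f|\le C/h$. We will show that $f$ separates $\pi$ from $\pi_\alpha$.

Since $\rho L\varphi=(\rho\varphi')'$, \eqref{eq:rho2} and \eqref{eq:Phi} give, for large $n$,
\begin{equation}\label{eq:pif}
\pi(f)=\rho(R)\Phi_--\rho(R+\ell)\Phi_+\ge c\varrho .
\end{equation}

To estimate $\pi_\alpha(f)$, we compare $f$ with $L_\alpha T_\eps\varphi$. Let $x\in\mathcal I$, and split the integral defining $T_\eps\varphi'(x)$ into three regions. The region $|z|\le\ell$ contributes $O(\eps\ell^{-\eps})=O(\eps)$, because $\ell^{-\eps}=2$. The region $|z|\ge h$ contributes $O(\eps/h)$. For $\ell<\pm z<h$ we have $\varphi'(x+z)=\Phi_\pm$ and $\chi(z)=1$. By \eqref{eq:cd} and \eqref{eq:Phi}, this last region contributes
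\[
2c_1(\eps)\frac{\ell^{-\eps}-h^{-\eps}}\eps\big(\varphi'(x)-\bar\Phi\big)=\varphi'(x)-\bar\Phi+O(\eps/h).
\]
Adding $a_\eps\varphi'(x)$, we get $T_\eps\varphi'=2\varphi'-\bar\Phi+O(\eps/h)$ on $\mathcal I$. By \eqref{eq:Phi}, $\varphi''=-b_1(2\varphi'-\bar\Phi)$ on $\mathcal I$. Hence
\begin{equation}\label{eq:cancel}
|\varphi''+b_1T_\eps\varphi'|\le C\eps h^{-1}|b|\qquad\text{on }\mathcal I .
\end{equation}
Next, apply Lemma \ref{lem:T}(b) with $N=1/\ell$ on $\mathcal I'$, and with $N=1/\eps$ outside $\mathcal I'$. This gives
\begin{equation}\label{eq:off}
|(T_\eps-I)\varphi'|\le C\one_{\mathcal I'}+C\eps\log(1/\eps).
\end{equation}
The function $T_\eps\varphi'$ is supported in $[R-4,R+4]$. So \eqref{eq:key} yields
\[
L_\alpha T_\eps\varphi-f=-g_\eps*\varphi+\one_{\mathcal I^c}\,b_0(T_\eps-I)\varphi'
+\one_{\mathcal I}\big(\varphi''+b_1T_\eps\varphi'+b_0T_\eps\varphi'\big).
\]
By \eqref{eq:cancel}, \eqref{eq:off} and Lemma \ref{lem:T}(a),
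\[
|L_\alpha T_\eps\varphi-f|\le Ch^{-1}\big(\eps\log(1/\eps)+\one_{\mathcal I'}+\eps|b|\big).
\]
We integrate this against $\pi_\alpha$. We have $\pi_\alpha(L_\alpha T_\eps\varphi)=0$ and $\pi_\alpha(\mathcal I')\le\pi(\mathcal I')+\mathfrak d\le C\eps+\mathfrak d$. Also, $\pi_\alpha(|b|)\le C$ by \eqref{eq:tail1}. Together with \eqref{eq:pif}, this gives
\[
c\varrho\le\pi(f)\le|\pi_\alpha(f)|+Ch^{-1}\mathfrak d\le Ch^{-1}\big(\eps\log(1/\eps)+\mathfrak d\big).
\]
By \eqref{eq:rho1}, $h\varrho\ge cR^{8\theta+1}\e^{-\gamma_*R^\theta}$. On the other hand, $\eps\log(1/\eps)\le CR^{7\theta}\e^{-\gamma_*R^\theta}$. So $\mathfrak d\ge cR^{8\theta+1}\e^{-\gamma_*R^\theta}$ for large $n$. This completes the proof of Proposition \ref{prop:example}. \qed

\subsection{Choice of the Parameters}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Apply Proposition \ref{prop:example} with $\mathcal E(R):=R^{6\theta}\e^{-\lambda R^\theta}$. If $d\ge2$, then $\beta_n\le\lambda^3\exp(\lambda R_n^\theta/2)$. If $d=1$, then $\beta_n\le\exp(\exp(\lambda R_n^\theta))$. So Assumption \ref{A2} holds with some $K_2$. Since $\gamma_*/\lambda\le1$, we have $\eps_n^{\gamma_*/\lambda}\le R_n^{6\theta}\e^{-\gamma_*R_n^\theta}$. Hence, for large $n$,
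\[
\|\pi_{2-\eps_n}-\pi\|_{\TV}\ge R_n\,\eps_n^{\gamma_*/\lambda}.
\]

(b) Choose $\mathcal E(R)<1$ so small that it is admissible in Proposition \ref{prop:example} and $\varpi(\mathcal E(R))\le\e^{-\gamma_*R^\theta}$. Then $\|\pi_{2-\eps_n}-\pi\|_{\TV}\ge R_n\varpi(\eps_n)$ for large $n$.

In both cases $\eps_n\to0$ and $R_n\to\infty$, and the theorem follows.
\end{proof}

\begin{thebibliography}{BKRS15}

\bibitem[Bar90]{Bar}
A.~D. Barbour, Stein's method for diffusion approximations, \emph{Probab. Theory Related Fields} \textbf{84} (1990), 297--322.

\bibitem[BBM01]{BBM}
J.~Bourgain, H.~Brezis and P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem[BH18]{BH}
U.~Biccari and V.~Hern\'andez-Santamar\'ia, The Poisson equation from non-local to local, arXiv:1801.09470.

\bibitem[BKRS15]{BKRS}
V.~I. Bogachev, N.~V. Krylov, M.~R\"ockner and S.~V. Shaposhnikov, \emph{Fokker--Planck--Kolmogorov Equations}, American Mathematical Society, 2015.

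\bibitem[BRS18]{BRS}
V.~I. Bogachev, M.~R\"ockner and S.~V. Shaposhnikov, The Poisson equation and estimates for distances between stationary distributions of diffusions, \emph{J. Math. Sci.} \textbf{232} (2018), 254--282.

\bibitem[CW19]{CW}
H.~Chen and T.~Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} \textbf{44} (2019), 1100--1139.

\bibitem[DLSX24]{DLSX}
C.-S. Deng, X.~Li, R.~L. Schilling and L.~Xu, Total variation distance between SDEs with stable noise and Brownian motion, arXiv:2407.21306.

\bibitem[DSX23]{DSX}
C.-S. Deng, R.~L. Schilling and L.~Xu, Optimal Wasserstein-1 distance between SDEs driven by Brownian motion and stable processes, arXiv:2302.03372.

\bibitem[Eva89]{Ev}
L.~C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{111} (1989), 359--375.

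\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[JSW23]{JSW}
S.~Jarohs, A.~Salda\~na and T.~Weth, Differentiability of the nonlocal-to-local transition in fractional Poisson problems, arXiv:2311.18476.

\bibitem[Kul18]{Kul}
A.~Kulik, \emph{Ergodic Behavior of Markov Processes}, De Gruyter, 2018.

\bibitem[LRW26]{LRW}
X.~Liu, C.~Ren and M.~Wu, The non-Gaussian to Gaussian transition: pointwise heat kernel estimates and optimal convergence rates, arXiv:2603.14502.

\bibitem[PV01]{PV}
\'E.~Pardoux and A.~Yu. Veretennikov, On the Poisson equation and diffusion approximation. I, \emph{Ann. Probab.} \textbf{29} (2001), 1061--1085.

\bibitem[WZ26]{WZ}
M.~Wu and G.~Zhao, Stein's method for convergence rates of invariant measures in the nonlocal-to-local limit, arXiv:2606.00586.

\end{thebibliography}

\end{document}
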